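\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Lf}{\mathrm{L}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pf}{\noindent {\bf PROOF.} \quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{center}
\Large{Lal\'{\i}n's Mahler measures as mean values of harmonic functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lal\'{\i}n's polylogarithmic formulae for Mahler measures in up to five variables are deduced, for all values of the parameter, from the mean value property and one identity between elementary functions. The real part of this identity gives her first family and the imaginary part gives the second, including the value $93\,\zeta(5)/\pi^4$.
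\end{abstract}

\section{Introduction}

Let $\mu$ be the Haar probability measure on a torus $\T^n$, where $\T$ is the unit circle. A nonzero polynomial $P\in\Cset[x_1,\dots,x_n]$ has Mahler measure
\[ m(P)=\int_{\T^n}\log|P|\,\dd\mu. \]
The only evaluation that we take for granted is Jensen's formula $m(\alpha+\beta y)=\log\max(|\alpha|,|\beta|)$. As usual, $\log^+u=\log\max(1,u)$.

In \cite{L1}, Lal\'{\i}n studied the examples of the first and second kind,
\begin{align*}
A_n(a)&=m\big((1+w_1)\cdots(1+w_n)+a(1-w_1)\cdots(1-w_n)\,y\big),\\
B_n(a)&=m\big((1+w_1)\cdots(1+w_n)(1+x)+a(1-w_1)\cdots(1-w_n)(y+z)\big).
\end{align*}
A rotation of $y$ and $z$ allows us to assume $a>0$. Her main result is a list of formulae (statements 12--21 of \cite{L1}). They express $A_n(a)$ for $n\le3$ and $B_n(a)$ for $n\le2$ by multiple polylogarithms, and they evaluate $B_2(1)$ and $m((1+w)(1+y)+(1-w)(x-y))$. The cases $A_1(1)$ and $B_0$ go back to Smyth \cite{S1,S2} and Vandervelde \cite{V}. Her proof manipulates iterated integrals, one variable at a time. It also needs a separate evaluation of $B_0$, Maillot's formula \cite{M} and, to reach $\zeta(5)$, a reduction theorem for alternating double sums \cite{BBB}.

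Other approaches have appeared since. For $a=1$, Lal\'{\i}n \cite{L2} treated every $n$ by means of a residue computation, Bernoulli-type polynomials and identities for symmetric functions. There too the second kind passes through double sums, which are reduced in \cite{L2,L3,LL}. Guo and Tao \cite{GT1} combine the kernels of \cite{L2} with Poisson's formula and differentiated beta integrals to handle a variant of the first kind with a parameter. In \cite{GT2} they treat related polynomials through characteristic functions, computed from the beta integral and the reflection formula. Tang and Zhang \cite{TZ} apply Mellin and Fourier transforms to the areal analogue.

Here we prove the whole list of \cite{L1} without integral transforms, residues, reductions of double sums or Maillot's formula. The point is that $A_{n+1}$ and $B_n$ come from the same harmonic function on a half-plane: the former is its restriction to the real axis, and the latter is its average over semicircles. This function can be written down and checked by substitution.

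\section{The results at a glance and the case $a=1$}

Let $\chi_{-4}$ be the nontrivial character modulo 4. Throughout, $\ell=\log a$ and
\[ S_r=S_r(a)=\sum_{k\ge1\ \mathrm{odd}}\frac{a^k}{k^r},\qquad T_r=T_r(a)=\sum_{k\ge1}\frac{\chi_{-4}(k)\,a^k}{k^r}. \]
The method leads directly to the middle column of the following table. The last column follows from $S_r(1)=(1-2^{-r})\zeta(r)$ and $T_r(1)=\Lf(\chi_{-4},r)$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & $0<a\le1$ & $a=1$\\
\hline
$\pi A_1$ & $2T_2$ & $2\,\Lf(\chi_{-4},2)$\\
$\pi^2A_2$ & $8S_3-4\ell S_2$ & $7\,\zeta(3)$\\
$\pi^3A_3$ & $24T_4-16\ell T_3+(4\ell^2+\pi^2)T_2$ & $24\,\Lf(\chi_{-4},4)+\pi^2\Lf(\chi_{-4},2)$\\
\hline
$\pi^2B_0$ & $4S_3$ & $\frac72\,\zeta(3)$\\
$\pi^3B_1$ & $24T_4-8\ell T_3$ & $24\,\Lf(\chi_{-4},4)$\\
$\pi^4B_2$ & $96S_5-48\ell S_4+8\ell^2S_3$ & $93\,\zeta(5)$\\
\hline
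\end{tabular}
\end{center}

Theorems \ref{first} and \ref{second} establish the table, and also the formulae of \cite{L1} in their original form for all $a>0$. Theorem \ref{third} is the remaining example. The above forms of $A_3(1)$ and $B_1(1)$ were found in \cite{L2} and \cite{L3}; the double series given for them in \cite{L1} are recovered in the Appendix.

\section{The method and some preliminary steps}

Put $W_n=\prod_{j=1}^n\big|\frac{1-w_j}{1+w_j}\big|$. Replace $z$ by $yz$ in $B_n$. Since $m(1+w)=0$, Jensen's formula in $y$ gives
\begin{equation}\label{jensen}
A_n(a)=\int\log^+(aW_n)\,\dd\mu,\qquad B_n(a)=\int\log^+\left(aW_n\left|\frac{1+z}{1+x}\right|\right)\dd\mu.
\end{equation}
The integrands are nonnegative, so we may integrate in any order. In particular,
\begin{equation}\label{step}
A_{n+1}(a)=\int_{\T}A_n\left(a\left|\frac{1-x}{1+x}\right|\right)\dd\mu,\qquad
B_n(a)=\int_{\T^2}A_n\left(a\left|\frac{1+z}{1+x}\right|\right)\dd\mu.
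\end{equation}

Let $\HH=\{\xi\in\Cset : \re\xi>0\}$, and let
\[ Jf(\xi)=\int_0^1f(t\xi)\,\frac{\dd t}{t}, \]
so that $J$ inverts $\xi\,\frac{\dd}{\dd\xi}$. Call a function $H$ \emph{admissible} if it is holomorphic on $\HH$, continuous on $\overline{\HH}$, real on the positive axis, and $O(\log(1+|\xi|^{1/2}))$ on $\overline{\HH}$. Such a function satisfies $H(\bar\xi)=\overline{H(\xi)}$.

\begin{prop}\label{mean}
Let $n\ge0$. If $H$ is admissible and $\re H(\ii u)=A_n(u)$ for $u>0$, then for $a>0$,
\[ A_{n+1}(a)=H(a),\qquad B_n(a)=\frac2\pi\im JH(\ii a). \]
\end{prop}

\pf For $\xi\in\HH$, the map
\[ x\longmapsto\frac{\xi-\bar\xi x}{1+x}=\ii\im\xi+\frac{1-x}{1+x}\,\re\xi \]
sends the unit disc to $\HH$, its center to $\xi$, and $\T\setminus\{-1\}$ to the imaginary axis. By the mean value property,
\begin{equation}\label{mv}
\re H(\xi)=\int_\T A_n\left(\left|\frac{\xi-\bar\xi x}{1+x}\right|\right)\dd\mu(x).
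\end{equation}
(Apply it on the circle of radius $\rho<1$ and let $\rho\to1$. The convergence is dominated, because $H$ grows logarithmically and $|1+\rho x|\ge|1+x|/2$ on $\T$.)

Taking $\xi=a$ and comparing with (\ref{step}) gives the first claim. Next take $\xi=a\e^{\ii\theta}$. Then $|\xi-\bar\xi x|=a|1+z|$ with $z=-\e^{-2\ii\theta}x$. For fixed $x$, this point runs uniformly once around $\T$ as $\theta$ goes from $-\pi/2$ to $\pi/2$. Since $\frac{\dd}{\dd\theta}JH(a\e^{\ii\theta})=\ii H(a\e^{\ii\theta})$, we obtain
\[ B_n(a)=\frac1\pi\int_{-\pi/2}^{\pi/2}\re H(a\e^{\ii\theta})\,\dd\theta=\re\frac{JH(\ii a)-JH(-\ii a)}{\pi\ii}=\frac2\pi\im JH(\ii a). \]
\qed

The functions $H$ will be built from the following kernels.

\begin{defn}
With $\lambda=\frac2\pi\log\xi$ (principal branch), let
\[ p_1(\xi)=\frac2\pi\,\frac{\xi}{\xi^2+1},\qquad p_2(\xi)=\frac2\pi\,\frac{\lambda\,\xi}{\xi^2-1},\qquad p_{n+2}(\xi)=\frac{n^2+\lambda^2}{n(n+1)}\,p_n(\xi). \]
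\end{defn}

On the positive axis these are, up to normalization, the kernels of \cite{L2}. They are also known as the densities of sums of hyperbolic secant variables \cite{Ba}, or of products of Cauchy variables \cite{BFY}. We use nothing about them beyond the definition.

\begin{prop}\label{rotate}
For $n\ge1$, $u>0$ and $\lambda=\frac2\pi\log u$,
\begin{equation}\label{key}
p_{n+1}(\ii u)=\left(1-\frac{\ii\lambda}{n}\right)p_n(u).
\end{equation}
\end{prop}

\pf Passing from $u$ to $\ii u$ turns $\lambda$ into $\lambda+\ii$. Thus
\[ p_2(\ii u)=\frac2\pi\,\frac{(\lambda+\ii)\,\ii u}{-u^2-1},\qquad p_3(\ii u)=\frac{\lambda(\lambda+2\ii)}{2}\cdot\frac2\pi\,\frac{\ii u}{1-u^2}, \]
which are the cases $n=1,2$ (the singularity at $u=1$ is removable). These two cases suffice for \cite{L1}. The step from $n$ to $n+2$ is
\[ p_{n+3}(\ii u)=\frac{(n+\ii\lambda)(n+2-\ii\lambda)}{(n+1)(n+2)}\cdot\frac{n-\ii\lambda}{n}\,p_n(u)=\frac{n+2-\ii\lambda}{n+2}\,p_{n+2}(u). \]
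\qed

\begin{thm}\label{main}
For $n\ge1$ and $a>0$,
\begin{equation}\label{AB}
A_n(a)=J^2p_n(a),\qquad B_n(a)=-\frac{4}{n\pi^2}\,J^3(p_n\log)(a).
\end{equation}
Moreover, $\pi^2B_0(a)=4S_3(a)$ for $0<a\le1$.
\end{thm}

\pf We first check that $H_n=J^2p_n$ is admissible. For $n\ge2$, the zeros of the denominator of $p_n$ in $\overline\HH$ are cancelled: $\xi=1$ by the factor $\lambda$ if $n$ is even, and $\xi=\pm\ii$ by the factor $1+\lambda^2$ if $n$ is odd. So $p_n$ is holomorphic on $\HH$, continuous on $\overline\HH$, and $O(\min(|\xi|,|\xi|^{-1})^{1/2})$. Two integrations give the required bound. For $n=1$,
\[ H_1(r\e^{\ii\theta})=\frac2\pi\int_0^r\arctan(t\e^{\ii\theta})\,\frac{\dd t}{t}. \]
Uniformly in $\theta$, the arctangent is $O(t)$ near $0$, and its modulus is at most $\frac\pi2+\frac12\log\big|\frac{1+t}{1-t}\big|$. Hence $H_1$ is admissible by dominated convergence.

As $\theta\to\pi/2$, the real part of $\arctan(t\e^{\ii\theta})$ tends to $0$ for $t<1$ and to $\pi/2$ for $t>1$. Therefore $\re H_1(\ii u)=\log^+u=A_0(u)$, and Proposition \ref{mean} gives $A_1=H_1$. Since $H_1=\frac2\pi T_2$ for $|\xi|\le1$, it also gives $\pi^2B_0(a)=4\im T_3(\ii a)=4S_3(a)$ for $a\le1$.

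Now suppose that $A_n=H_n$ on the positive axis. Applying $J^2$ to the real part of (\ref{key}), we get $\re H_{n+1}(\ii u)=A_n(u)$. By Proposition \ref{mean}, $A_{n+1}=H_{n+1}$ and $B_n(a)=\frac2\pi\im J^3p_{n+1}(\ii a)$. The imaginary part of (\ref{key}) turns the last expression into the one in (\ref{AB}).
\qed

To expand (\ref{AB}), differentiate $J^r(a^k)=a^k/k^r$ with respect to $k$, $j$ times, and then sum over $k$. For $U=S$ or $T$ and $0<a<1$ everything converges absolutely, and we find
\begin{equation}\label{expand}
J^r(\ell^jU_0)=\sum_{h=0}^j(-1)^h\binom jh\,r(r+1)\cdots(r+h-1)\,\ell^{j-h}\,U_{r+h}.
\end{equation}
In the same range,
\begin{equation}\label{p123}
\pi p_1=2T_0,\qquad\pi^2p_2=-4\ell S_0,\qquad\pi^3p_3=(\pi^2+4\ell^2)T_0.
\end{equation}

This is all that the table requires. The rest of this section serves to put the answers in the form chosen in \cite{L1}.

Let $\Li_r(\alpha)=\sum_{k\ge1}\alpha^k/k^r$, continued to $\Cset\setminus(1,\infty)$. On the cut we take boundary values from one side, the same for every $r$. For $s=1,2$, expanding the integrand in powers of $u$ shows that
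\begin{equation}\label{double}
\Li_{r,s}(\alpha,\beta):=\sum_{0<j<k}\frac{\alpha^j\beta^k}{j^rk^s}=\int_0^1\Li_r(\alpha\beta u)\,(-\log u)^{s-1}\,\frac{\beta\,\dd u}{1-\beta u}
\end{equation}
for $|\alpha|,|\beta|<1$. The right side is the iterated integral that defines the analytic continuation in \cite{L1}, with all integrations but one carried out. We need it only for $|\alpha\beta|=1$. As in \cite{L1}, if the pole $1/\beta$ lies in $(0,1)$, the path passes below it.

\begin{defn}[\cite{L1}]
Let $\LL_r^a(\alpha)=\Li_r(a\alpha)-\Li_r(-a\alpha)$ and $\LL^a_{r:1}(\alpha)=\ell\,\LL^a_r(\alpha)$. Let
\[ \LL^a_{r,s}(\alpha,\beta)=\sum_{b=a,\,1/a}\ \sum_{\epsilon,\delta=\pm1}\epsilon\,\Li_{r,s}\left(\epsilon b\alpha,\frac{\delta\beta}{b}\right), \]
and let $\LL^a_{r,s:1}(\alpha,\beta)$ be the same sum with each term multiplied by $\log b$.
\end{defn}

When $a=1$, sums over $b$ still have two terms, and $\LL^1_{r,s:1}=0$. Note that $\LL^a_r(1)=2S_r$ and $\LL^a_r(\ii)=2\ii T_r$ for $a\le1$.

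For a function $f$ of $u\in(0,1)$, write
\[ I_n(f)=\sum_{b=a,\,1/a}\int_0^1f(u)\,p_n\left(\frac ub\right)\frac{\dd u}{u}. \]
Splitting the integrals at $u=1$, as Lal\'{\i}n does, produces all her formulae of length two at once.

\begin{prop}\label{fold}
For $a>0$ and $n\ge1$,
\begin{equation}\label{split}
A_{n+1}(a)=A_n(a)+I_n(A_1),\qquad B_n(a)=A_n(a)+I_n(B_0).
\end{equation}
For $|\alpha|=1$ and $r\ge2$,
\begin{equation}\label{dict}
\pi\ii\,I_1(\LL^u_r(\ii\alpha))=\LL^a_{r,1}(\alpha,\ii),\qquad
\frac{\pi^2}{2}\,I_2(\LL^u_r(\alpha))=\LL^a_{r,2}(\alpha,1)+\LL^a_{r,1:1}(\alpha,1).
\end{equation}
\end{prop}

\pf The substitution $w_j\mapsto-w_j$, $x\leftrightarrow z$ inverts the factors that multiply $a$ in (\ref{jensen}). In particular, $W_n$ and $1/W_n$ have the same distribution. As $\log^+u-\log^+(1/u)=\log u$, it also follows that
\begin{equation}\label{inv}
F(a)=\log a+F(1/a)\qquad\mbox{for } F=A_k \mbox{ or } B_k,\quad k\ge0.
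\end{equation}
Next, $A_n(a)=\int\log^+(a/W_n)\,\dd\mu=\int_0^a\mu(W_n\le v)\,\dd v/v$. Comparison with (\ref{AB}) gives $\mu(W_n\le v)=Jp_n(v)$, so $bW_n$ has distribution $p_n(u/b)\,\dd u/u$.

Let $F$ be $A_1$ or $B_0$, and let $f$ equal $F$ on $(0,1)$ and $0$ elsewhere. By (\ref{inv}), $F(u)=\log^+u+f(u)+f(1/u)$ for $u\ne1$. Put $u=aW_n$ and integrate over $\T^n$. In view of (\ref{jensen}), the result is (\ref{split}).

For (\ref{dict}), sum (\ref{double}) over the signs, with $\beta=1$ or $\ii$:
\[ \sum_{\epsilon,\delta}\epsilon\,\Li_{r,s}\left(\epsilon b\alpha,\frac{\delta\beta}{b}\right)=\int_0^1\LL^u_r(\alpha\beta)\,(-\log u)^{s-1}\frac{2b\beta\,\dd u}{b^2-\beta^2u^2}. \]
The kernels on the right sides of (\ref{dict}) are therefore
\[ \frac{2\ii b}{b^2+u^2}=\frac{\pi\ii}{u}\,p_1\left(\frac ub\right)\qquad\mbox{and}\qquad\frac{2b\,(\log b-\log u)}{b^2-u^2}=\frac{\pi^2}{2u}\,p_2\left(\frac ub\right). \]
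The second is regular at $u=b$, so the path may be moved back to $[0,1]$.
\qed

\section{Polynomials of the first kind}

We already know that $A_0(a)=\log^+a$.

\begin{thm}\label{first}
The first three rows of the table hold. For every $a>0$,
\begin{align}
\pi A_1(a)&=-\ii\LL^a_2(\ii),\label{a1}\\
\pi^2A_2(a)&=4\LL^a_3(1)-2\LL^a_{2:1}(1)\label{a2}\\
&=-\ii\pi\LL^a_2(\ii)-\LL^a_{2,1}(1,\ii),\label{a2b}\\
\pi^3A_3(a)&=4\pi\LL^a_3(1)-2\pi\LL^a_{2:1}(1)-2\ii\big(\LL^a_{2,2}(\ii,1)+\LL^a_{2,1:1}(\ii,1)\big).\label{a3}
\end{align}
\end{thm}

\pf For $a<1$, formulae (\ref{AB})--(\ref{p123}) give
\begin{align*}
\pi A_1&=2J^2T_0=2T_2,\\
\pi^2A_2&=-4J^2(\ell S_0)=-4(\ell S_2-2S_3),\\
\pi^3A_3&=J^2((\pi^2+4\ell^2)T_0)=\pi^2T_2+4(\ell^2T_2-4\ell T_3+6T_4).
\end{align*}
The case $a=1$ follows by continuity. The first two lines are (\ref{a1}) and (\ref{a2}). They extend to $a>1$ by analytic continuation, because $J^2p_n$ is holomorphic on all of $\HH$.

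Now $A_1(u)=-\frac\ii\pi\LL^u_2(\ii)$, so (\ref{dict}) reads
\[ \pi^2I_1(A_1)=-\LL^a_{2,1}(1,\ii),\qquad\pi^3I_2(A_1)=-2\ii\big(\LL^a_{2,2}(\ii,1)+\LL^a_{2,1:1}(\ii,1)\big). \]
Substituting in (\ref{split}) gives (\ref{a2b}) and (\ref{a3}).
\qed

\section{Polynomials of the second kind}

\begin{thm}\label{second}
The last three rows of the table hold. In particular,
\[ \pi^4\,m\big((1+v)(1+w)(1+x)+(1-v)(1-w)(y+z)\big)=93\,\zeta(5). \]
For every $a>0$,
\begin{align}
\pi^2B_0(a)&=\begin{cases}2\LL^a_3(1)&\mbox{if } a\le1,\\ \pi^2\log a+2\LL^{1/a}_3(1)&\mbox{if } a\ge1,\end{cases}\label{b0}\\
\pi^3B_1(a)&=-\ii\pi^2\LL^a_2(\ii)+2\ii\LL^a_{3,1}(\ii,\ii),\label{b1}\\
\pi^4B_2(a)&=4\pi^2\LL^a_3(1)-2\pi^2\LL^a_{2:1}(1)+4\big(\LL^a_{3,2}(1,1)+\LL^a_{3,1:1}(1,1)\big).\label{b2}
\end{align}
\end{thm}

\pf The row for $B_0$ is part of Theorem \ref{main}, and together with (\ref{inv}) it gives (\ref{b0}). For $a<1$, formulae (\ref{AB})--(\ref{p123}) give
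\begin{align*}
\pi^3B_1&=-8J^3(\ell T_0)=-8(\ell T_3-3T_4),\\
\pi^4B_2&=8J^3(\ell^2S_0)=8(\ell^2S_3-6\ell S_4+12S_5).
\end{align*}
Both extend to $a=1$ by continuity, and $96\,S_5(1)=96\cdot\frac{31}{32}\,\zeta(5)=93\,\zeta(5)$.

On $(0,1)$ we have $\pi^2B_0(u)=2\LL^u_3(1)=-2\LL^u_3(-1)$, so (\ref{dict}) reads
\[ \pi^3I_1(B_0)=2\ii\LL^a_{3,1}(\ii,\ii),\qquad\pi^4I_2(B_0)=4\big(\LL^a_{3,2}(1,1)+\LL^a_{3,1:1}(1,1)\big). \]
Substituting these, (\ref{a1}) and (\ref{a2}) in (\ref{split}) gives (\ref{b1}) and (\ref{b2}).
\qed

\section{The example related to Maillot's formula}

The last example was obtained in \cite{L1} by integrating Maillot's formula, and again by Rogers \cite{R} from inverse trigonometric integrals. The parallelogram law reduces it to $A_2(1)$.

\begin{thm}\label{third}
We have
\[ \pi^2\,m\big((1+w)(1+y)+(1-w)(x-y)\big)=\frac72\,\zeta(3)+\frac{\pi^2}{2}\log2. \]
\end{thm}

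\pf Put $Q_\pm=(1+w)\pm(1-w)x$. The polynomial is $P=Q_++2wy$. Jensen's formula in $y$ and the substitution $x\mapsto-x$ show that $m(P)=\int\log\max(2,|Q_\pm|)\,\dd\mu$ for either sign. On the torus,
\[ |Q_+|^2+|Q_-|^2=2|1+w|^2+2|1-w|^2=8, \]
so $2$ lies between $|Q_+|$ and $|Q_-|$. Adding the two expressions for $m(P)$,
\[ 2m(P)=\log2+\int\log\max(|Q_+|,|Q_-|)\,\dd\mu=\log2+m(Q_++yQ_-). \]
Finally, $Q_++yQ_-=(1+w)(1+y)+(1-w)(1-y)x$ has measure $A_2(1)=7\zeta(3)/\pi^2$.
\qed

\section{Final remarks}

Theorem \ref{main} accounts for the homogeneity noticed in \cite{L1}. Give $\pi$ and $\ell$ weight 1, and $S_r$ and $T_r$ weight $r$. Then $\pi^np_n$ has weight $n-1$, and by (\ref{expand}) each $J$ adds 1. Hence, for every $n$ and $a\le1$, the quantities $\pi^nA_n$ and $\pi^{n+2}B_n$ involve only classical polylogarithms and have weights $n+1$ and $n+3$, the respective numbers of variables. For instance,
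\[ \pi^6B_4(1)=\frac83\,J^3\big((\pi^2\ell^2+\ell^4)S_0\big)(1)=31\pi^2\zeta(5)+\frac{1905}{2}\,\zeta(7), \]
in agreement with \cite{L2}.

Formula (\ref{mv}) is Poisson's formula for a half-plane. Its analogue for $H(\xi)=\xi^s$ and $|\xi|=1$ is equivalent to a moment formula in the proof of \cite[Lemma 2.1]{GT2}. The steps that we have not seen in earlier work on these measures are the average over $\arg\xi$ in Proposition \ref{mean}, its combination with (\ref{key}), and the argument for Theorem \ref{third}.

\section*{Appendix: The double series for $a=1$}

For $a=1$, the sum over the signs keeps the terms of (\ref{double}) whose first index is odd and whose second index is even:
\[ \LL^1_{r,s}(\alpha,\beta)=8\sum_{0\le j<k}\frac{\alpha^{2j+1}\beta^{2k}}{(2j+1)^r(2k)^s}. \]
In the two cases needed, the series converges when summed by increasing $k$, so it equals the integral by Abel's theorem. Thus (\ref{a3}) and (\ref{b1}) become the entries tabulated in \cite{L1},
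\begin{align*}
\pi^3A_3(1)&=7\pi\zeta(3)+4\sum_{0\le j<k}\frac{(-1)^j}{(2j+1)^2k^2},\\
\pi^3B_1(1)&=2\pi^2\Lf(\chi_{-4},2)+8\sum_{0\le j<k}\frac{(-1)^{j+k+1}}{(2j+1)^3k}.
\end{align*}
Formula (1) of \cite{L1} is the first of these, written with characters. For formula (2) of \cite{L1}, start from (\ref{split}) in the form $\pi^3B_1(1)=2\pi^2T_2(1)+16\int_0^1S_3T_0\,\dd u/u$. Three integrations by parts give
\[ \int_0^1S_3T_0\,\frac{\dd u}{u}=S_3(1)T_1(1)-S_2(1)T_2(1)+\int_0^1\frac{T_3(1)-T_3(u)}{1-u^2}\,\dd u. \]
Here $T_1(1)=\pi/4$ and $S_2(1)=\pi^2/8$. For odd $k$ we have $\frac{1-u^k}{1-u^2}=\frac1{1+u}+u+u^3+\dots+u^{k-2}$, and termwise integration yields
\[ \pi^3B_1(1)=\frac72\,\pi\zeta(3)+16\log2\;\Lf(\chi_{-4},3)+16\sum_{\substack{0<j<k\\ j\ \mathrm{even}}}\frac{\chi_{-4}(k)}{j\,k^3}. \]
This is formula (2) with one sign corrected: the arXiv text of \cite{L1} has a minus before the term with $\log2$. Numerically, the right side is $13.2173+10.7460-0.2286$, which agrees with $24\,\Lf(\chi_{-4},4)\approx23.7347$.

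\end{document}
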